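\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dkl}{d_{\mathrm{KL}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof of the Size-Free CLT for Poisson Multinomials,\\ with the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(n,k)$-\emph{Poisson Multinomial Distribution} (PMD) records how many of $n$ independent trials, each with its own probabilities, end in each of $k$ outcomes. Daskalakis, De, Kamath and Tzamos~\cite{DDKT16} proved that, once a redundant coordinate is deleted, a PMD is within total variation distance $O(k^{7/2}/\sigma^{1/10})$ of the discretized Gaussian with the same mean and covariance, where $\sigma^2$ is the least eigenvalue of the covariance matrix. We give a short, self-contained proof of the stronger bound $2\sqrt{k}/\sigma$, which is optimal up to the constant. The proof bounds the probability mass function from above only, and needs nothing beyond Fourier inversion, Gaussian integrals, exponential tilting, and the inequalities of Jensen and Pinsker.
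\end{abstract}

\section{Introduction}

Suppose that $n$ voters decide independently, each according to her own probabilities, whether to support one of $k-1$ candidates or to abstain. The vector of all $k$ counts follows an $(n,k)$-Poisson Multinomial Distribution (PMD). Since the counts add up to $n$, nothing is lost by reporting only the candidates' totals. The law of this shorter vector is called an $(n,k)$-Generalized Multinomial Distribution (GMD).

Applications to property testing~\cite{VV11} and to anonymous games~\cite{DDKT16,DKS16} call for a Gaussian approximation of these distributions that is accurate on every event. Let $X$ be a GMD with mean $\mu$ and covariance matrix $\Sigma$, let $\sigma^2$ be the least eigenvalue of $\Sigma$, and let $\lfloor Y\rceil$ be the lattice point nearest to $Y\sim\mathcal N(\mu,\Sigma)$. Valiant and Valiant~\cite{VV11} bounded $\dtv(X,\lfloor Y\rceil)$ by $O(k^{4/3}\sigma^{-1/3}\log^{2/3}n)$. The main theorem of Daskalakis, De, Kamath and Tzamos~\cite[Theorem 1]{DDKT16} is a Central Limit Theorem (CLT) in which $n$ no longer appears: for an absolute constant $C$,
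\begin{equation}\label{eq:ddkt}
\dtv(X,\lfloor Y\rceil)\le C\,\frac{k^{7/2}}{\sigma^{1/10}}.
\end{equation}

\paragraph{A Simpler and Sharper CLT.} We prove the following strengthening of~\eqref{eq:ddkt}.

\begin{theorem}[Size-free CLT]\label{thm:clt}
Let $X$ be an $(n,k)$-GMD with mean $\mu$ and covariance matrix $\Sigma$, whose least eigenvalue is $\sigma^2>0$, and let $Y\sim\mathcal N(\mu,\Sigma)$. Then
\[
\dtv(X,\lfloor Y\rceil)\le\frac{2\sqrt{k-1}}{\sigma}.
\]
\end{theorem}

Total variation distance is at most $1$, and $\min\{1,x\}\le x^{1/10}$ for all $x\ge0$. So Theorem~\ref{thm:clt} gives~\eqref{eq:ddkt}, with $C=2$, for all $n$, $k$ and $\sigma$. It also answers the third open problem of~\cite{DDKT16}, which asks for the optimal bound and notes that it is at least of order $\sqrt k/\sigma$.

The proof starts from the fact that the relative entropy of $X$ from a Gaussian can be bounded using only an \emph{upper} bound on $\Pr[X=x]$. Exponential tilting writes this probability as a Chernoff factor times a point probability of another GMD. The Chernoff factor supplies the exponential in the Gaussian density. The normalizing constant comes from a general inequality, Lemma~\ref{lem:peak}, which says that no point probability of a GMD is much larger than the peak of the corresponding Gaussian density. Section~\ref{sec:clt} contains the whole argument.

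\subsection{Comparison with Earlier Work}

The proof of~\eqref{eq:ddkt} in~\cite{DDKT16} rests on the structure theorem for PMDs of~\cite{DKT15}. That theorem rests in turn on the CLT of~\cite{VV11}, which is proved by Stein's method. We use none of these results, nor any other CLT. We do borrow from~\cite{DDKT16} the observation that the covariance matrix of a PMD is a graph Laplacian. Both~\cite{DDKT16} and~\cite{DKS16} use this quadratic form to bound the modulus of the characteristic function, as we do in~\eqref{eq:fourier}.

The closest earlier argument is that of Diakonikolas, Kane and Stewart~\cite{DKS16}. They proved a size-free CLT independently of~\cite{DDKT16}, with an error that is polynomial in $k$ and, up to logarithmic factors, linear in $1/\sigma$. They combine Fourier inversion with the saddlepoint method, of which our tilting is the probabilistic form (see also~\cite{Dan54}). Their proof approximates point probabilities, so it locates the effective support of the Fourier transform, expands its logarithm there, controls the tails, and converts between two kinds of discrete Gaussian. A one-sided bound lets us skip all of these steps. We discard the phase of the Fourier transform at once, and we truncate neither in space nor in frequency.

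Stein's method gives the rate $O(1/\sigma)$ in one dimension~\cite{CGS10}. It also applies to general lattice vectors~\cite{BLX18}, with a logarithmic loss and with constants that depend on the spectrum of the normalized covariance matrix.

Our other devices have precedents as well. The entropic approach to the CLT is developed in~\cite{Bar86}. Adding uniform noise and bounding the expected log-likelihood ratio is how Carter~\cite{Car02} and Ouimet~\cite{Oui20} treat the ordinary multinomial. Gavalakis and Kontoyiannis~\cite{GK21} bound the entropy of the binomial through an upper bound on its mass function. In those cases the mass function is explicit, and Stirling's formula does the work of our Lemma~\ref{lem:peak}. The integral estimated in that lemma is the partition function of an XY model. Attaching radii to XY spins is familiar in statistical physics (see, e.g.,~\cite{Lam23}), and our use of Jensen's inequality there is the Gibbs variational principle. We do not know of an earlier statement of the lemma itself.

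\section{Preliminaries}

\subsection{Definitions}

Write $d=k-1$, let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and put $e_0=0$. The index $i$ ranges over $\{1,\dots,n\}$ and the indices $a,b$ range over $\{0,\dots,d\}$. Logarithms are natural, and $\ii=\sqrt{-1}$.

\begin{definition}
An \emph{$(n,k)$-GMD} is a sum $X=\sum_i X_i$ of $n$ independent random vectors with values in $\{e_0,\dots,e_d\}$. We write $p_{ia}=\Pr[X_i=e_a]$ and $P(x)=\Pr[X=x]$.
\end{definition}

Let $v_{ia}=e_a-\E X_i$. The simplex with vertices $e_0,\dots,e_d$ has diameter at most $\sqrt2$, so $\|v_{ia}\|\le\sqrt2$ and $\|e_a-e_b\|\le\sqrt2$. The covariance matrix of $X$ is
\begin{equation}\label{eq:cov}
\Sigma=\sum_{i,a}p_{ia}\,v_{ia}v_{ia}^T .
\end{equation}
The variance of a random variable is half the mean squared difference of two independent copies. Applying this to each $y\cdot X_i$, for $y\in\R^d$ and with the convention $y_0=0$, gives the Laplacian form
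\begin{equation}\label{eq:laplacian}
y^T\Sigma y=\sum_{a<b}w_{ab}(y_a-y_b)^2,\qquad\text{where } w_{ab}=\sum_i p_{ia}p_{ib}.
\end{equation}
We assume that $\Sigma$ is nonsingular, and write $G=\Sigma^{-1}$ and $s=1/\sigma^2$. Thus $s$ is the largest eigenvalue of $G$.

\begin{definition}
For $\theta\in\R^d$, let $m_i(\theta)=\sum_a p_{ia}e^{\theta\cdot v_{ia}}$. The \emph{$\theta$-tilt} of $X$ is the GMD with parameters $q_{ia}=p_{ia}e^{\theta\cdot v_{ia}}/m_i(\theta)$. Its mass function is denoted $P_\theta$ and its covariance matrix $\Sigma_\theta$.
\end{definition}

Tilting does not change the support of any summand, so $\Sigma_\theta$ is nonsingular too. Multiplying over the summands shows that
\begin{equation}\label{eq:tilt}
P(x)=P_\theta(x)\,e^{-\theta\cdot(x-\mu)}\prod_i m_i(\theta).
\end{equation}

\subsection{Probability Metrics}

The total variation distance is $\dtv(V,W)=\sup_A|\Pr[V\in A]-\Pr[W\in A]|$. It cannot increase when the same map is applied to $V$ and to $W$. If $V$ and $W$ have densities $f_V$ and $f_W$, their relative entropy is $\dkl(V\|W)=\E\log\bigl(f_V(V)/f_W(V)\bigr)$.

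\begin{fact}[Pinsker's inequality, {\cite[Lemma 2.5]{Tsy09}}]\label{fact:pinsker}
$\dtv(V,W)\le\sqrt{\dkl(V\|W)/2}$.
\end{fact}

\section{A Size-Free CLT}\label{sec:clt}

The plan is to take logarithms in~\eqref{eq:tilt}, substitute $x=X$ and the random tilt
\[
\theta=\Theta:=G(X-\mu),
\]
and average. For a Gaussian, this tilt would move the mean exactly to $x$. For a GMD it need not, but this does not matter, because Lemma~\ref{lem:peak} bounds $P_\theta$ at every point in terms of $\Sigma_\theta$. Lemma~\ref{lem:mgf} then controls the factors $m_i(\Theta)$, and Lemma~\ref{lem:tilt} controls $\Sigma_\Theta$. We prove the three lemmas in Section~\ref{sec:lemmas} and combine them in Section~\ref{sec:proof}.

\subsection{Useful Lemmas}\label{sec:lemmas}

The first lemma bounds the largest point probability. Fourier inversion leads to the integral of a Gaussian function over a torus in $\mathbb C^d$. We compare this with the integral over all of $\mathbb C^d$, which is known exactly.

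\begin{lemma}\label{lem:peak}
Every GMD with nonsingular covariance matrix $\Sigma$ satisfies
\[
\max_x P(x)\le\frac{\exp(2\Tr\Sigma^{-1})}{\sqrt{\det(2\pi\Sigma)}}.
\]
\end{lemma}

\begin{proof}
For $z\in\mathbb C^d$, put $z_0=1$ and $Q(z)=\sum_{a<b}w_{ab}|z_a-z_b|^2$. For $t\in T=[-\pi,\pi]^d$, put $u_a=e^{\ii t_a}$, with $t_0=0$. Then
\[
\bigl|\E e^{\ii t\cdot X_i}\bigr|^2=\Bigl|\sum_a p_{ia}u_a\Bigr|^2=1-\sum_{a<b}p_{ia}p_{ib}|u_a-u_b|^2 .
\]
Since $1-h\le e^{-h}$, we get $|\E e^{\ii t\cdot X}|\le e^{-Q(u)/2}$, and Fourier inversion gives
\begin{equation}\label{eq:fourier}
P(x)\le(2\pi)^{-d}\int_T e^{-Q(u)/2}\dd t .
\end{equation}

Apply~\eqref{eq:laplacian} to the real and imaginary parts of $(z_a-1)_a$. This shows that the integral of $e^{-Q/2}$ over $\mathbb C^d$ is a product of two real Gaussian integrals, each equal to $\sqrt{\det(2\pi G)}$. Now use polar coordinates $z_a=r_au_a$, where $r_a=e^{g_a-G_{aa}}$ and $g\in\R^d$; we set $g_0=G_{00}=0$, so that $r_0=1$. The area element in the coordinate $z_a$ is $r_a^2\dd g_a\dd t_a$, and hence
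\begin{equation}\label{eq:polar}
\det(2\pi G)=\int_T\int_{\R^d}F_t(g)\dd g\dd t,\qquad\text{where } F_t(g)=e^{-Q(z)/2}\prod_a r_a^2 .
\end{equation}

Fix $t$, and let $g$ be random with the density $\gamma$ of $\mathcal N(0,G)$. Write $R_{ab}=\E(g_a-g_b)^2$. The Gaussian moment generating function gives $\E r_a^2=1$ and $\E r_ar_b=e^{-R_{ab}/2}$, so
\[
\E|z_a-z_b|^2=2\bigl(1-e^{-R_{ab}/2}\bigr)+e^{-R_{ab}/2}|u_a-u_b|^2\le R_{ab}+|u_a-u_b|^2 .
\]
By~\eqref{eq:laplacian}, $\sum_{a<b}w_{ab}R_{ab}=\E\,g^T\Sigma g=d$. Therefore $\E Q(z)\le d+Q(u)$. We also have
\[
\E\log\prod_a r_a^2=-2\Tr G\qquad\text{and}\qquad-\E\log\gamma(g)=\tfrac12\log\det(2\pi G)+\tfrac d2 .
\]
So Jensen's inequality yields
\[
\int_{\R^d}F_t(g)\dd g=\E\,\frac{F_t(g)}{\gamma(g)}\ge\exp\Bigl(\E\log\frac{F_t(g)}{\gamma(g)}\Bigr)\ge\sqrt{\det(2\pi G)}\;e^{-2\Tr G}\,e^{-Q(u)/2}.
\]
Inserting this in~\eqref{eq:polar} gives $\int_T e^{-Q(u)/2}\dd t\le e^{2\Tr G}\sqrt{\det(2\pi G)}$. The lemma now follows from~\eqref{eq:fourier}.
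\end{proof}

The second lemma is the usual bound on the exponential moments of a sum of small independent terms.

\begin{lemma}\label{lem:mgf}
If $s\le1/4$ and $\|v\|\le\sqrt2$, then
\[
\E e^{\Theta\cdot v}\le e^{2s}\qquad\text{and}\qquad\E e^{\Theta\cdot v}\le1+\tfrac12e^{4s}\,v^TGv .
\]
\end{lemma}

\begin{proof}
We have $\Theta\cdot v=\sum_i\xi_i$, where the variables $\xi_i=v^TG(X_i-\E X_i)$ are independent and centered. They satisfy $|\xi_i|\le2s$ and $\sum_i\E\xi_i^2=v^TGv\le2s$. By Taylor's theorem, $\E e^{\xi_i}\le1+\frac12e^{2s}\E\xi_i^2$. Hence $\E e^{\Theta\cdot v}\le e^h$, where $h=\frac12e^{2s}v^TGv$. Since $e^{2s}<2$, we have $h\le2s$, which proves the first claim. The second follows from $e^h\le1+he^h\le1+he^{2s}$.
\end{proof}

The third lemma says that, on average, the random tilt barely increases the inverse covariance matrix. Its proof is the Cauchy--Schwarz argument familiar from the Cram\'er--Rao bound.

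\begin{lemma}\label{lem:tilt}
If $s\le1/4$, then $\E\,\Sigma_\Theta^{-1}\preceq e^{2s}G$.
\end{lemma}

\begin{proof}
Fix $y,\theta\in\R^d$, and let $\alpha=Gy$ and $\beta=\Sigma_\theta^{-1}y$. Write
\[
\lambda_{ia}(\theta)=\sum_b p_{ib}\,e^{\theta\cdot(e_b-e_a)}\qquad\text{and}\qquad\tilde v_{ia}=e_a-\sum_b q_{ib}e_b ,
\]
so that $p_{ia}=\lambda_{ia}(\theta)q_{ia}$ and $\Sigma_\theta=\sum_{i,a}q_{ia}\tilde v_{ia}\tilde v_{ia}^T$. The difference $\tilde v_{ia}-v_{ia}$ does not depend on $a$, and $\sum_a p_{ia}v_{ia}=0$. So~\eqref{eq:cov} can be rewritten as $\Sigma=\sum_{i,a}p_{ia}\tilde v_{ia}v_{ia}^T$. By Cauchy--Schwarz,
\[
y^T\Sigma_\theta^{-1}y=\beta^T\Sigma\alpha=\sum_{i,a}p_{ia}(\beta\cdot\tilde v_{ia})(\alpha\cdot v_{ia})
\le\bigl(\beta^T\Sigma_\theta\beta\bigr)^{1/2}\Bigl(\sum_{i,a}p_{ia}\lambda_{ia}(\theta)(\alpha\cdot v_{ia})^2\Bigr)^{1/2}.
\]
Since $\beta^T\Sigma_\theta\beta=y^T\Sigma_\theta^{-1}y$, this says that
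\[
y^T\Sigma_\theta^{-1}y\le\sum_{i,a}p_{ia}\lambda_{ia}(\theta)(\alpha\cdot v_{ia})^2 .
\]
Now put $\theta=\Theta$. Only $\lambda_{ia}(\Theta)$ is random on the right, and $\E\lambda_{ia}(\Theta)\le e^{2s}$ by Lemma~\ref{lem:mgf}. So the expectation of the right side is at most $e^{2s}\alpha^T\Sigma\alpha=e^{2s}y^TGy$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}\label{sec:proof}

If $\sigma<2$ the claimed bound exceeds $1$, so assume that $s\le1/4$. By~\eqref{eq:tilt} and Lemma~\ref{lem:peak}, applied to the tilted GMD,
\begin{equation}\label{eq:main}
\log P(X)\le\sum_i\log m_i(\Theta)\;-\;\Theta\cdot(X-\mu)\;+\;\psi\bigl(\Sigma_\Theta^{-1}\bigr),
\end{equation}
where $\psi(A)=\frac12\log\det(A/2\pi)+2\Tr A$. We take the expectations of the three terms in turn.

For the first term, $\log m\le m-1$, Lemma~\ref{lem:mgf} and~\eqref{eq:cov} give
\[
\sum_i\E\log m_i(\Theta)\le\sum_{i,a}p_{ia}\bigl(\E e^{\Theta\cdot v_{ia}}-1\bigr)\le\tfrac12e^{4s}\sum_{i,a}p_{ia}\,v_{ia}^TGv_{ia}=\tfrac d2\,e^{4s}.
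\]
For the second, $\E[\Theta\cdot(X-\mu)]=\Tr(G\Sigma)=d$. For the third, $\psi$ is concave and increasing on positive definite matrices, so Jensen's inequality and Lemma~\ref{lem:tilt} give
\[
\E\,\psi\bigl(\Sigma_\Theta^{-1}\bigr)\le\psi(e^{2s}G)=-\tfrac12\log\det(2\pi\Sigma)+sd+2e^{2s}\Tr G .
\]

Let $U$ be uniform on $(-\frac12,\frac12)^d$ and independent of $X$. Then $X+U$ has density $y\mapsto P(\lfloor y\rceil)$, mean $\mu$, and covariance matrix $\Sigma+\frac1{12}I$. Using~\eqref{eq:main}, the three estimates above, and $\Tr G\le sd$, we obtain
\begin{align*}
\dkl(X+U\,\|\,Y)&=\E\log P(X)+\tfrac12\log\det(2\pi\Sigma)+\tfrac d2+\tfrac1{24}\Tr G\\
&\le\tfrac d2\bigl(e^{4s}-1\bigr)+\bigl(1+2e^{2s}+\tfrac1{24}\bigr)sd\\
&\le\bigl(2(e-1)+1+2\sqrt e+\tfrac1{24}\bigr)sd\;\le\;8sd .
\end{align*}
The last line uses $e^{4s}-1\le4(e-1)s$, which holds for $0\le s\le1/4$ by convexity. Finally, $\lfloor X+U\rceil=X$, so Fact~\ref{fact:pinsker} gives
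\[
\dtv(X,\lfloor Y\rceil)\le\dtv(X+U,Y)\le\sqrt{4sd}=\frac{2\sqrt{k-1}}{\sigma}.
\]
This proves Theorem~\ref{thm:clt}, and with it~\eqref{eq:ddkt}. \qed

\section{A Lower Bound for the CLT}

This section is not needed for Theorem~\ref{thm:clt}. It supplies the details of the lower bound noted in~\cite{DDKT16}, which shows that only the constant can be improved.

\begin{proposition}
There are absolute constants $c,N_0>0$ with the following property. Let $N\ge N_0$ be a multiple of $3$, and let $X$ have $d$ independent $\mathrm{Bin}(N,1/3)$ coordinates, so that $X$ is a $(dN,d+1)$-GMD with $\sigma^2=2N/9$. Then $\dtv(X,\lfloor Y\rceil)\ge c\min\{1,\sqrt d/\sigma\}$.
\end{proposition}

\begin{proof}
Let $B$ and $Z$ be the first coordinates of $X$ and $\lfloor Y\rceil$, and let $f(x)=\sin((x-N/3)/\sigma)$. Since $N/3$ is an integer, $Z$ is symmetric about it, and $\E f(Z)=0$. The third cumulant of $B$ is $\sigma^2/3$, so the cumulant expansion gives
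\[
\E e^{\ii(B-N/3)/\sigma}=\exp\Bigl(-\frac12-\frac{\ii}{18\sigma}+O(\sigma^{-2})\Bigr).
\]
Taking imaginary parts, $\dtv(B,Z)\ge\frac12|\E f(B)|=\Omega(1/\sigma)$ for large $N$.

Kontorovich~\cite[Theorem 1]{Kon24} proved that two product measures on a finite product set, whose marginals are at total variation distances $\delta_1,\dots,\delta_d$, are themselves at distance at least $0.17\min\{1,\|\delta\|_2\}$. Both $X$ and $\lfloor Y\rceil$ have independent, identically distributed coordinates. Replace each coordinate by the indicator of a set that attains $\dtv(B,Z)$, and apply this inequality.
\end{proof}

\section{Open Problems}

The proof suggests two questions.
\begin{enumerate}
\item \textbf{Using the whole spectrum.} The error in Lemma~\ref{lem:peak} depends only on $\Tr\Sigma^{-1}$, which can be much smaller than $d/\sigma^2$. Is $\dtv(X,\lfloor Y\rceil)=O\bigl(\sqrt{\Tr\Sigma^{-1}}\bigr)$ for every GMD?
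\item \textbf{Beyond independent summands.} The generating polynomial of a GMD is real stable. Does Theorem~\ref{thm:clt} hold, with some absolute constant, for every distribution with a real stable generating polynomial?
\end{enumerate}

\end{document}
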